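\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[An elementary proof of bifurcation of closed orbits]{An elementary proof of bifurcation of closed orbits at fixed energy, with application to Schwarzschild geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C25, 37E40, 70H12, 83C10}
\keywords{Closed orbits, apsidal angle, twist maps, gradient descent, Schwarzschild metric}

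\begin{abstract}
Boscaggin, Dambrosio and Feltrin proved that, if the apsidal angle of a rotationally symmetric Hamiltonian has non-zero derivative in the angular momentum, then a small perturbation has two closed orbits of prescribed energy for every rational rotation number in a fixed interval. Their proof rests on KAM theory and on the Poincar\'e--Birkhoff theorem. We give a short self-contained proof which uses only calculus and compactness. The two orbits come from the minimum and the maximum of the action on the attractor of an explicit gradient step. The proof works for Hamiltonians of class $\C^2$ and locates the orbits uniformly in the period. We also show that, for bound timelike Schwarzschild geodesics, the non-degeneracy condition holds at every admissible angular momentum.
\end{abstract}

\maketitle

\section{Introduction}

A particle on a bounded non-circular orbit of a central field turns through a fixed angle, the apsidal angle, between one pericentre and the next. The orbit closes exactly when this angle is commensurable with $2\pi$. For Newtonian gravity the angle is always $2\pi$. Around a Schwarzschild black hole it varies with the angular momentum, so that one energy level carries closed orbits of infinitely many types.

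Boscaggin, Dambrosio and Feltrin \cite{BDF} showed that infinitely many of these types survive a small perturbation which breaks the rotational symmetry. The purpose of this paper is to prove their theorem by elementary means.

\subsection{State of the art}

The Hamiltonians considered in \cite{BDF} are
\begin{equation}\label{eq-ham}
\cH_\e(r,\vartheta,p_r,p_\vartheta)=\frac12\Bigl(\alpha(r)\,p_r^2+\frac{p_\vartheta^2}{r^2}\Bigr)-V(r)+\e\,\widetilde{\cH}(\e,r,\vartheta,p_r,p_\vartheta).
\end{equation}
Let $\Theta(H,L)$ be the apsidal angle of $\cH_0$ at energy $H$ and angular momentum $L$, and suppose that $\Theta(H^*,L^*)=2\pi k/n$ and $\partial_L\Theta(H^*,L^*)\neq0$. The main result \cite[Theorem~3.3]{BDF} provides, for $|\e|<\e^*$ and each reduced fraction $p/q$ near $k/n$, two closed orbits of energy $H^*$ which make $p$ revolutions in $q$ radial oscillations. The difficulty is that $\e^*$ must not depend on $q$.

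The proof in \cite{BDF} passes to action-angle coordinates and reduces the system to one degree of freedom. It then obtains an invariant annulus from Moser's invariant curve theorem, in Herman's version, straightens the annulus symplectically, and applies the Poincar\'e--Birkhoff theorem.

For twist maps there is also a well-known variational approach. Bernstein and Katok \cite{BeKa}, in the work closest to ours, obtain periodic orbits of nearly integrable maps with convex generating function in any dimension, uniformly in the period and without KAM theory. They combine estimates on the action with a minimax argument. For twist maps of an invariant annulus or of the whole cylinder, two well-ordered periodic orbits of each type are classically found as a minimum and a minimax of the action, see \cite{Ka} and \cite[Theorem~9.3.7]{KaHa}. Angenent \cite{An} and Gol\'e \cite{Go1,Go2} exploited the fact that the gradient flow of the action preserves order, and studied its invariant sets, in particular by Morse and Conley theory; see also \cite{MrRi}. Extending a twist map to the cylinder and using order to return to the original domain is a standard device, used for instance by Mar\`o \cite{Ma}. Xue \cite{Xu} applied twist map theory to black holes, again through action-angle coordinates and energetic reduction.

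\subsection{Contribution and plan of the paper}

Our proof uses no theorem on the existence of invariant curves, fixed points or minimax critical points. Its most advanced tools are the implicit function theorem and the differentiable dependence of solutions on data. There are two simplifications.

The first, in Section~\ref{sec-2}, concerns the existence of \emph{two} orbits. We keep the order-preserving idea of Angenent and Gol\'e, but replace the flow by one explicit gradient step, whose monotonicity is read off from three partial derivatives. On the attractor of this step both the minimum and the maximum of the action are critical points. This replaces the non-crossing lemma for minimizers, the comparison principle for the flow, and the minimax or Morse argument. Both orbits satisfy the same order inequalities by construction, so a single averaging estimate confines them. The resulting Theorem~\ref{th-map} is of Bernstein--Katok type and the statement of Lemma~\ref{lem-two} is essentially classical; what we offer is the proof. We have not found this proof of the lemma in the literature, although it is standard that a strict Lyapunov function takes its extrema on a compact invariant set at rest points.

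The second, in Section~\ref{sec-3}, is to work with Poincar\'e's return map from pericentre to pericentre in the original variables $(\vartheta,p_\vartheta)$. For $\e=0$ it is
\[
(\vartheta,L)\mapsto(\vartheta+\Theta(H^*,L),\,L)
\]
by the definition of $\Theta$, so the hypothesis $\partial_L\Theta\neq0$ is the twist condition itself. Neither action-angle coordinates nor energetic reduction are needed.

The whole proof of the main result, Theorem~\ref{th-main}, consists of Section~\ref{sec-2.1}, Lemma~\ref{lem-var} and Section~\ref{sec-3}. The rest of the paper recovers the two companion theorems of \cite{BDF}. Theorem~\ref{th-aa} treats systems given in action-angle form. Section~\ref{sec-4} treats the Schwarzschild metric, for which we prove that $\partial_L\Theta<0$ everywhere; in \cite{BDF} non-degeneracy is obtained outside a discrete set.

\section{Periodic orbits of nearly integrable maps and flows}\label{sec-2}

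We first deal with maps of a strip, which is not assumed to be invariant. We then pass to Hamiltonian systems with two degrees of freedom.

\subsection{Periodic orbits of exact symplectic maps}\label{sec-2.1}

For $\e$ near $0$, let $M_\e=(X_\e,Y_\e)\colon\R\times[a,b]\to\R^2$ be a $\C^1$ map such that $X_\e(x,y)-x$ and $Y_\e(x,y)$ are $2\pi$-periodic in $x$. We suppose that $M_\e$ is exact symplectic, that is,
\begin{equation}\label{eq-exact}
Y_\e\,\dd X_\e-y\,\dd x=\dd S_\e
\end{equation}
for a $\C^1$ function $S_\e$ which is $2\pi$-periodic in $x$.

Given integers $p$ and $q\geq1$, a \emph{$(p,q)$-orbit} is an orbit $(x_i,y_i)_{i\in\Z}$ of $M_\e$ in the strip with $(x_{i+q},y_{i+q})=(x_i+2\pi p,y_i)$. We call a real sequence $(x_i)_{i\in\Z}$ \emph{equivalent} to each of the sequences $(x_{i+j}+2\pi l)_{i\in\Z}$ with $j,l\in\Z$. Two orbits are \emph{distinct} if their sequences $(x_i)$ are not equivalent.

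\begin{theorem}\label{th-map}
Suppose that $M_0(x,y)=(x+\omega(y),y)$, with $\omega'\neq0$ on $[a,b]$, and that $\|M_\e-M_0\|_{\C^1}\to0$ as $\e\to0$. Let $J\subset\omega((a,b))$ be a compact interval. Then there are $\e^*,C>0$ such that $M_\e$ has two distinct $(p,q)$-orbits whenever $|\e|<\e^*$ and $2\pi p/q\in J$. Both satisfy
\begin{equation}\label{eq-loc}
|\omega(y_i)-2\pi p/q|\leq C\,\|M_\e-M_0\|_{\C^0}^{1/2},\qquad i\in\Z.
\end{equation}
\end{theorem}

The orbits will be supplied by the following lemma.

\begin{lemma}\label{lem-two}
Let $h\in\C^2(\R^2)$ have bounded second derivatives and satisfy
\[
h(x+2\pi,x'+2\pi)=h(x,x'),\qquad \partial_1\partial_2h\leq0.
\]
Then, for all integers $p$ and $q\geq 1$, the system
\begin{equation}\label{eq-EL}
D_i(\bx):=\partial_2h(x_{i-1},x_i)+\partial_1h(x_i,x_{i+1})=0,\qquad i\in\Z,
\end{equation}
has two non-equivalent solutions $\bx=(x_i)$ such that
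\begin{equation}\label{eq-order}
x_{i+q}=x_i+2\pi p,\qquad |x_{i+m}-x_i-2\pi mp/q|\leq2\pi,\qquad i,m\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the set of real sequences such that
\[
x_{i+m}\leq x_i+2\pi\lceil mp/q\rceil\qquad\text{for all }i,m\in\Z,
\]
where $(x_i)$ is identified with $(x_i+2\pi l)$ for $l\in\Z$. Changing $m$ into $-m$ gives $x_{i+m}\geq x_i+2\pi\lfloor mp/q\rfloor$. Hence \eqref{eq-order} holds on $B$, and $B$ is compact in the coordinates $x_1,\dots,x_q$. It contains the sequences $\bx^s=(s+2\pi ip/q)_{i\in\Z}$, $s\in\R$.

Let $\beta>0$ bound the second partial derivatives of $h$ in absolute value, put $\eta=1/(4\beta)$, and define
\[
W(\bx)=\sum_{i=1}^q h(x_i,x_{i+1}),\qquad F(\bx)_i=x_i-\eta\,D_i(\bx).
\]
On sequences with $x_{i+q}=x_i+2\pi p$, the action $W$ is a function of $x_1,\dots,x_q$ with gradient $(D_1,\dots,D_q)$. Its Hessian in a $q$-periodic direction $(\xi_i)$ is at most $\beta\sum_{i=1}^q(|\xi_i|+|\xi_{i+1}|)^2\leq4\beta\sum_{i=1}^q\xi_i^2$. So Taylor's formula gives
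\begin{equation}\label{eq-descent}
W(F(\bx))\leq W(\bx)-\frac{\eta}{2}\sum_{i=1}^q D_i(\bx)^2.
\end{equation}

We claim that $F(B)\subset B$. Write $F(\bx)_i=G(x_{i-1},x_i,x_{i+1})$. The first and third partial derivatives of $G$ are values of $-\eta\,\partial_1\partial_2h\geq0$, and the second is at least $1-2\eta\beta>0$. Thus, for $\bx\in B$ and $c=2\pi\lceil mp/q\rceil$,
\[
F(\bx)_{i+m}\leq G(x_{i-1}+c,\,x_i+c,\,x_{i+1}+c)=F(\bx)_i+c,
\]
by the periodicity of $h$. This proves the claim.

The compact sets $F^j(B)$, $j\geq0$, therefore decrease. Let $A$ be their intersection. Then $F(A)=A$: one inclusion is clear, and for $\bx\in A$ the nested non-empty compact sets $F^{-1}(\bx)\cap F^j(B)$ have a common point. Moreover, $A$ is uncountable. Indeed, $s\mapsto F^j(\bx^s)_0$ is continuous and increases by $2\pi$ when $s$ does, so it takes every real value. Hence each closed set $\{x_0=\text{const}\bmod 2\pi\}$ meets every $F^j(B)$, and so it meets $A$.

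Now consider $W$ on $A$. If $\bx$ is a minimum point, then $W(F(\bx))\geq W(\bx)$, so $\bx$ solves \eqref{eq-EL} by \eqref{eq-descent}. If $\bx$ is a maximum point, write $\bx=F(\bx')$ with $\bx'\in A$. Then $W(F(\bx'))\geq W(\bx')$, so $\bx'$ solves \eqref{eq-EL} and $\bx=\bx'$.

If $W$ is not constant on $A$, these two solutions have different actions, so they are not equivalent. If $W$ is constant on $A$, every point of $A$ is a solution. Since $A$ is uncountable and equivalence classes are countable, we again have two non-equivalent solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-map}]
Put $\mu=\|M_\e-M_0\|_{\C^0}$. All constants, and all smallness conditions on $\e$, will be independent of $(p,q)$.

\smallskip
\noindent\emph{Step 1. The generating function.}
Choose a compact interval $J_1\subset\omega((a,b))$ with $J$ in its interior. For small $\e$, the function $y\mapsto X_\e(x,y)-x$ has non-vanishing derivative and its range contains $J_1$. So, on the strip $\{x'-x\in J_1\}$, the equation $X_\e(x,y)=x'$ has a unique solution $y=P_\e(x,x')$, of class $\C^1$. Set $Q_\e=Y_\e(x,P_\e)$ and $h_\e=S_\e(x,P_\e)$. These functions are invariant under translation by $(2\pi,2\pi)$, and by \eqref{eq-exact}
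\begin{equation}\label{eq-gen}
M_\e(x,P_\e)=(x',Q_\e),\qquad \partial_1h_\e=-P_\e,\qquad\partial_2h_\e=Q_\e.
\end{equation}
Let $g$ be a primitive of $\omega^{-1}$ on $J_1$, so that $P_0=Q_0=g'(x'-x)$. Since
\begin{equation}\label{eq-mu}
|\omega(P_\e)-(x'-x)|\leq\mu,\qquad|Q_\e-P_\e|\leq\mu,
\end{equation}
both $P_\e$ and $Q_\e$ are within $O(\mu)$ of $P_0$. By implicit differentiation they tend to $P_0$ in $\C^1$. Add a constant to $S_\e$ so that $h_\e-g(x'-x)$ vanishes at some point. By \eqref{eq-gen} and periodicity, this difference is then $O(\mu)$ in $\C^1$ and tends to $0$ in $\C^2$.

\smallskip
\noindent\emph{Step 2. Two solutions of a truncated problem.}
Extend $g$ to a $\C^2$ function on $\R$, with $g''$ constant on each side of $J_1$. Then $g''$ is bounded and bounded away from zero. Take a smooth function $\chi$, supported in the interior of $J_1$ and equal to $1$ on an open neighbourhood $J_0$ of $J$. On $\R^2$ define
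\[
h=g(x'-x)+R,\qquad R=\chi(x'-x)\bigl(h_\e(x,x')-g(x'-x)\bigr).
\]
By Step~1, $\|R\|_{\C^1}=O(\mu)$ and $\|R\|_{\C^2}\to0$. Hence $\partial_1\partial_2h=-g''+\partial_1\partial_2R$ has constant sign for small $\e$. Lemma~\ref{lem-two}, applied to $h$ or to $-h$, gives two non-equivalent sequences satisfying \eqref{eq-EL} and \eqref{eq-order}.

\smallskip
\noindent\emph{Step 3. Removing the truncation.}
For either sequence put $d_i=x_{i+1}-x_i$. Equation \eqref{eq-EL} reads
\[
g'(d_i)-g'(d_{i-1})=\partial_2R(x_{i-1},x_i)+\partial_1R(x_i,x_{i+1}),
\]
so $|d_i-d_{i-1}|\leq C_1\mu$. Thus $d_i$ is within $C_1m\mu$ of the mean of $d_i,\dots,d_{i+m-1}$. This mean is $(x_{i+m}-x_i)/m$, so \eqref{eq-order} yields
\[
|d_i-2\pi p/q|\leq C_1m\mu+\frac{2\pi}{m}\qquad\text{for every }m\geq1.
\]
Taking $m=\lceil\mu^{-1/2}\rceil$, or $m\to\infty$ if $\mu=0$, we get $|d_i-2\pi p/q|\leq C_2\sqrt\mu$. For small $\e$ all the $d_i$ therefore lie in $J_0$, where $h=h_\e$. By \eqref{eq-gen}, equation \eqref{eq-EL} becomes
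\[
Q_\e(x_{i-1},x_i)=P_\e(x_i,x_{i+1})=:y_i,
\]
which says that $(x_i,y_i)$ is a $(p,q)$-orbit of $M_\e$. Finally, \eqref{eq-loc} follows from \eqref{eq-mu} and the bound on $d_i$.
\end{proof}

\subsection{Bifurcation for systems in action-angle form}\label{sec-2.2}

The exactness of return maps comes from the classical first variation formula for the Maupertuis action, cf.~\cite[Section~45]{Ar}. We include its proof.

\begin{lemma}\label{lem-var}
Let $\cH(u,v)$ be of class $\C^2$. Let $(u(t,s),v(t,s))$, $0\leq t\leq T(s)$, be solutions of $\dot u=\nabla_v\cH$, $\dot v=-\nabla_u\cH$, all with the same energy. If $T$ and the initial point are $\C^1$ functions of $s$, then
\[
\frac{\dd}{\dd s}\int_0^{T(s)}v\cdot\dot u\,\dd t
=v(T(s),s)\cdot\frac{\dd}{\dd s}\bigl[u(T(s),s)\bigr]-v(0,s)\cdot\frac{\dd}{\dd s}\bigl[u(0,s)\bigr].
\]
\end{lemma}

\begin{proof}
By the variational equation, $\partial_s\partial_tu=\partial_t\partial_su$ exists and is continuous. Hence
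\[
\partial_s(v\cdot\dot u)-\partial_t(v\cdot\partial_su)=\dot u\cdot\partial_sv-\dot v\cdot\partial_su=\partial_s\bigl[\cH(u,v)\bigr]=0.
\]
Integrate over $[0,T(s)]$ and add the term $(v\cdot\dot u)\,T'(s)$ due to the upper limit.
\end{proof}

As a first consequence we obtain \cite[Theorem~2.5]{BDF}, with $\C^2$ in place of $\C^6$. It is not used later. Let
\[
\cK_\e(\varphi,I)=\cK_0(I)+\e\,\widetilde\cK(\e,\varphi,I),
\]
where $\varphi\in\R^2$, $I$ ranges over an open subset of $\R^2$, both functions are of class $\C^2$, and $\widetilde\cK$ is $2\pi$-periodic in $\varphi_1$ and $\varphi_2$. Angles are read modulo $2\pi$. The \emph{winding vector} of a closed orbit is the increment of $\varphi/2\pi$ over its minimal period. We write $\kappa_i=\partial_{I_i}\cK_0(I^*)$ and $\kappa_{ij}=\partial_{I_i}\partial_{I_j}\cK_0(I^*)$.

\begin{theorem}\label{th-aa}
Let $I^*$ be such that $\kappa_1\neq0$ and
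\[
\Delta:=\kappa_{11}\kappa_2^2-2\kappa_{12}\kappa_1\kappa_2+\kappa_{22}\kappa_1^2\neq0.
\]
Then there are $\e^*,\delta^*>0$ such that, if $|\e|<\e^*$ and the coprime integers $m_1\geq1$ and $m_2$ satisfy $|m_2/m_1-\kappa_2/\kappa_1|<\delta^*$, the level $\{\cK_\e=\cK_0(I^*)\}$ contains two disjoint closed orbits with winding vector $\operatorname{sgn}(\kappa_1)(m_1,m_2)$.
\end{theorem}

\begin{proof}
Changing the sign of $\cK_\e$ reverses time, so we may assume $\kappa_1>0$. For $(\e,y)$ near $(0,I_2^*)$ and all $x$, the equation $\cK_\e(0,x,I_1,y)=\cK_0(I^*)$ has a unique solution $I_1=\rho_\e(x,y)$ near $I_1^*$. Follow the flow from $(0,x,\rho_\e(x,y),y)$ until $\varphi_1=2\pi$. On this arc $\dot I=O(\e)$ and $\dot\varphi_1$ is close to $\kappa_1$. So the arrival time and the final value $M_\e(x,y)$ of $(\varphi_2,I_2)$ are $\C^1$ in $(\e,x,y)$. By conservation of energy, the final value of $I_1$ is $\rho_\e(M_\e(x,y))$.

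As $\varphi_1$ is fixed at both ends of the arc, Lemma~\ref{lem-var} gives \eqref{eq-exact} with $S_\e=\int I\cdot\dd\varphi$. Moreover $M_0(x,y)=(x+\omega(y),y)$, where $\omega(y)$ is the value of $2\pi\,\partial_{I_2}\cK_0/\partial_{I_1}\cK_0$ at $(\rho_0(y),y)$. From $\rho_0'(I_2^*)=-\kappa_2/\kappa_1$ we get $\omega'(I_2^*)=2\pi\Delta/\kappa_1^3\neq0$.

Apply Theorem~\ref{th-map} near $I_2^*$, with $(p,q)=(m_2,m_1)$. The arcs issuing from the points of a $(p,q)$-orbit join into a closed orbit on which $\varphi$ increases by $2\pi(m_1,m_2)$. This period is minimal because $m_1$ and $m_2$ are coprime. The closed orbit meets $\{\varphi_1\in2\pi\Z\}$ only at the junctions, so distinct $(p,q)$-orbits give disjoint closed orbits.
\end{proof}

\section{The main result: closed orbits via the pericentre map}\label{sec-3}

We return to the Hamiltonian \eqref{eq-ham}, with $r$ in an interval $\Xi\subset(0,+\infty)$. We assume that $\alpha>0$, that $\widetilde\cH$ is $2\pi$-periodic in $\vartheta$, and that $\alpha$, $V$ and $\widetilde\cH$ are of class $\C^2$ in all their variables. Periodicity of solutions is understood with $\vartheta$ modulo $2\pi$. Two periodic solutions are \emph{distinct} if their orbits, with $\vartheta$ modulo $2\pi$, are disjoint.

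\subsection{The unperturbed problem}

For $\e=0$ the angular momentum $p_\vartheta=L$ is constant and $\dot r=\alpha(r)p_r$. At energy $H$ the radial motion obeys
\[
\frac12\dot r^2+Z(r;H,L)=0,\qquad Z(r;H,L)=\Bigl(\frac{L^2}{2r^2}-V(r)-H\Bigr)\alpha(r).
\]
We make the hypothesis of \cite{BDF}, in which primes denote derivatives in $r$.
\begin{itemize}
\item[$(\star)$] On an open set $\Lambda\subset\R\times(0,+\infty)$ of pairs $(H,L)$ there are continuous functions $r_-<r_0<r_+$, with values in $\Xi$, such that
\[
Z(r_\pm)=0,\qquad Z(r_0)<0,\qquad Z'(r_0)=0,\qquad Z''(r_0)>0,
\]
and $Z'(r)(r-r_0)>0$ for $r\in[r_-,r_+]\setminus\{r_0\}$.
\end{itemize}
The turning points $r_\pm$ are continuous and injective in $H$, so they lie in the interior of $\Xi$. Since $Z=\alpha\,(\cH_0-H)$ when $p_r=0$, at the turning points we have
\begin{equation}\label{eq-transv}
\dot p_r=-\partial_r\cH_0=-Z'(r_\pm)/\alpha(r_\pm),
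\end{equation}
which is positive at $r_-$ and negative at $r_+$. Thus $r$ oscillates between $r_-$ and $r_+$ with a finite period $T(H,L)$. The \emph{apsidal angle} is the increment of $\vartheta$ over this period:
\begin{equation}\label{eq-Theta}
\Theta(H,L)=\sqrt2\,L\int_{r_-}^{r_+}\frac{\dd r}{r^2\sqrt{-Z(r;H,L)}}.
\end{equation}
It is of class $\C^1$ in $L$, as the construction of the return map below shows.

\subsection{Statement and proof}

The next statement is \cite[Theorem~3.3]{BDF}, under weaker regularity and with the additional estimate (iii).

\begin{theorem}\label{th-main}
Assume $(\star)$. Let $(H^*,L^*)\in\Lambda$ satisfy
\[
\Theta(H^*,L^*)=2\pi k/n,\qquad\partial_L\Theta(H^*,L^*)\neq0,
\]
with $k,n$ coprime positive integers. Then there are $\e^*,\delta^*,C>0$ with the following property. If $|\e|<\e^*$ and $p,q$ are coprime positive integers with $|p/q-k/n|<\delta^*$, the system with Hamiltonian \eqref{eq-ham} has two distinct periodic solutions of energy $H^*$, for each of which:
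\begin{itemize}
\item[(i)] $\vartheta$ increases by $2\pi p$ in one minimal period;
\item[(ii)] the curve $(r,p_r)$ winds $q$ times around $(r_0(H^*,L^*),0)$ in one minimal period, in the clockwise sense of the unperturbed motion;
\item[(iii)] $|p_\vartheta(t)-L_{p/q}|\leq C\sqrt{|\e|}$ for all $t$, where $L_{p/q}$ is the solution near $L^*$ of $\Theta(H^*,L)=2\pi p/q$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $r_\pm^*$, $r_0^*$, $T^*$ for the values of $r_\pm$, $r_0$, $T$ at $(H^*,L^*)$. By periodicity, all neighbourhoods below can be chosen independently of $\vartheta$.

\smallskip
\noindent\emph{Step 1. The return map.}
By \eqref{eq-transv} and the implicit function theorem, there is an open interval $U\subset(0,r_0^*)$ around $r_-^*$ such that, for $(\e,L)$ near $(0,L^*)$, the equation $\cH_\e(r,\vartheta,0,L)=H^*$ has exactly one solution $r=\rho_\e(\vartheta,L)$ in $U$. It is $\C^1$ in $(\e,\vartheta,L)$ and $2\pi$-periodic in $\vartheta$, and $\rho_0(\vartheta,L)=r_-(H^*,L)$. Consider the solution which starts at
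\[
\sigma_\e(\vartheta,L)=(\rho_\e(\vartheta,L),\vartheta,0,L).
\]
For $(\e,L)=(0,L^*)$, the zeros of $p_r$ in $[0,T^*]$ are $0$, $T^*/2$ and $T^*$, where $r$ equals $r_-^*$, $r_+^*$ and $r_-^*$. They are simple by \eqref{eq-transv}. Hence, for $(\e,L)$ in a smaller neighbourhood, the first two positive zeros of $p_r$ are simple, close to $T^*/2$ and $T^*$, and $\C^1$ in $(\e,\vartheta,L)$. At the first one $r>r_0^*$. At the second one $r\in U$ and $p_\vartheta$ is near $L^*$.

Let $\gamma_\e(\vartheta,L)$ be the arc of the solution up to the second zero, and let $M_\e(\vartheta,L)=(X_\e,Y_\e)$ be the final value of $(\vartheta,p_\vartheta)$. Then:
\begin{itemize}
\item[(a)] the arc ends at $\sigma_\e(M_\e(\vartheta,L))$, by conservation of energy and uniqueness of $\rho_\e$;
\item[(b)] along the arc, $(r,p_r)$ makes exactly one clockwise turn around $(r_0^*,0)$, and lies on the half-line $\{p_r=0,\ r<r_0^*\}$ only at the two ends.
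\end{itemize}

\smallskip
\noindent\emph{Step 2. The hypotheses of Theorem~\ref{th-map}.}
The functions
\[
X_\e-\vartheta,\qquad Y_\e,\qquad S_\e=\int_{\gamma_\e(\vartheta,L)}\bigl(p_r\,\dd r+p_\vartheta\,\dd\vartheta\bigr)
\]
are $\C^1$ in $(\e,\vartheta,L)$ and $2\pi$-periodic in $\vartheta$. Since $p_r=0$ at both ends of the arc, Lemma~\ref{lem-var} gives $\dd S_\e=Y_\e\,\dd X_\e-L\,\dd\vartheta$. By the definition of the apsidal angle,
\[
M_0(\vartheta,L)=(\vartheta+\Theta(H^*,L),\,L).
\]
Fix a small interval $[a,b]$, with $L^*$ in its interior, on which $\partial_L\Theta(H^*,\cdot)\neq0$. On $\R\times[a,b]$, joint $\C^1$ regularity and periodicity give $\|M_\e-M_0\|_{\C^1}\to0$ and $\|M_\e-M_0\|_{\C^0}=O(\e)$. So Theorem~\ref{th-map} applies with $\omega=\Theta(H^*,\cdot)$ and $J=2\pi[k/n-\delta^*,k/n+\delta^*]$, for small $\delta^*>0$. It yields $\e^*$ and two distinct $(p,q)$-orbits.

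\smallskip
\noindent\emph{Step 3. The closed orbits.}
Let $(\vartheta_i,L_i)$ be one of them. By (a), the arcs $\gamma_\e(\vartheta_i,L_i)$ join into a solution of energy $H^*$, which closes after $q$ arcs. In that time $\vartheta$ increases by $2\pi p$ and, by (b), the curve $(r,p_r)$ winds $q$ times. If that time is $m$ times the minimal period, then $m$ divides both $p$ and $q$, so $m=1$. This proves (i) and (ii).

By (b) again, the $\vartheta_i$ are the values of $\vartheta$ at all the successive passages through the half-line. So the closed orbit determines $(\vartheta_i)$ up to equivalence, and the two solutions are distinct. Finally, \eqref{eq-loc} gives $L_i-L_{p/q}=O(\sqrt{|\e|})$. The arcs have bounded duration and $\dot p_\vartheta=O(\e)$ along them, which proves (iii).
\end{proof}

\begin{remark}
The rationality of $\Theta(H^*,L^*)/2\pi$ was not used. Taking $\alpha\equiv1$ covers perturbed central force problems in the plane, such as \cite[Examples~3.5 and~3.6]{BDF}.
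\hfill$\lhd$
\end{remark}

\section{Closed geodesics near the Schwarzschild metric}\label{sec-4}

We first check the non-degeneracy condition by a direct computation, and then apply Theorem~\ref{th-main}.

\subsection{The unperturbed problem: monotonicity of the apsidal angle}

The Schwarzschild metric of mass $M>0$ is
\[
\dd s_0^2=-\alpha(r)\,\dd\tau^2+\alpha(r)^{-1}\dd r^2+r^2(\dd\theta^2+\sin^2\theta\,\dd\phi^2),\qquad\alpha(r)=1-\frac{2M}{r},\quad r>2M.
\]
Fix the value $E$ of the first integral $p_\tau$. The geodesics in $\{\theta=\pi/2\}$ are then governed by $\cH_0$, with $\vartheta=\phi$ and $V=E^2/(2\alpha)$. Timelike geodesics parametrized by proper time have $H=-1/2$. As is classical (see \cite{Da}), the inverse radius turns $Z$ into a cubic. With $w=2M/r$ and $\lambda=4M^2/L^2$,
\[
-2\lambda\,Z(r;-\tfrac12,L)=f(w):=w^3-w^2+\lambda\,(w-1+E^2).
\]

Let $\mathcal{B}_E$ be the open set of $L>0$ for which $f$ has three roots $0<w_1<w_2<w_3$. Their sum is $1$, so they lie in $(0,1)$. For $(H,L)$ near a point of $\{-1/2\}\times\mathcal{B}_E$, the function $Z$ is still a cubic in $w$ with three simple roots. It is negative between the first two, and has exactly one critical point there, which is non-degenerate. Hence $(\star)$ holds near such a point, with $r_+=2M/w_1$ and $r_-=2M/w_2$.

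Conversely, an oscillation between two simple turning points requires three such roots. In particular $\mathcal{B}_E$ contains the interval $(4M,L_E)$ studied in \cite{BDF} for $25/27<E^2<1$.

\begin{proposition}\label{prop-mono}
For every $L\in\mathcal{B}_E$ we have $\partial_L\Theta(-\frac12,L)<0$.
\end{proposition}

\begin{proof}
At each root, $\partial_\lambda f=w_i-1+E^2=w_i^2(1-w_i)/\lambda>0$. The signs of $f'(w_i)$ are $+,-,+$. Hence $\partial_\lambda w_1<0$, $\partial_\lambda w_2>0$ and $\partial_\lambda w_3<0$. Put
\[
a=w_3-\frac{w_1+w_2}{2}=\frac{3w_3-1}{2},\qquad b=\frac{w_2-w_1}{2}.
\]
Then $a>b>0$ and $\partial_\lambda a<0<\partial_\lambda b$. By \eqref{eq-Theta} and the substitution $w=(w_1+w_2)/2-b\cos\psi$,
\[
\Theta=2\int_{w_1}^{w_2}\frac{\dd w}{\sqrt{f(w)}}=2\int_0^\pi\frac{\dd\psi}{\sqrt{a+b\cos\psi}}.
\]
Therefore
\[
\partial_\lambda\Theta=-\partial_\lambda a\int_0^\pi\frac{\dd\psi}{(a+b\cos\psi)^{3/2}}-\partial_\lambda b\int_0^\pi\frac{\cos\psi\,\dd\psi}{(a+b\cos\psi)^{3/2}}.
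\]
The first integral is positive. The second is negative, as one sees by pairing $\psi$ with $\pi-\psi$. So $\partial_\lambda\Theta>0$, and the result follows from $\dd\lambda/\dd L<0$.
\end{proof}

In particular, $\Theta(-\frac12,L)\in2\pi\mathbb{Q}$ for a dense set of $L\in\mathcal{B}_E$, and all these values are non-degenerate.

\subsection{The perturbed problem: closed equatorial geodesics}

As in \cite{BDF}, consider
\begin{equation}\label{eq-metric}
\dd s_\e^2=\dd s_0^2+\e\bigl(l_{11}\,\dd r^2+2l_{13}\,\dd r\,\dd\phi+l_{33}\,\dd\phi^2\bigr),
\end{equation}
where the coefficients $l_{\mu\nu}(r,\phi)$ are smooth and $2\pi$-periodic in $\phi$. A geodesic is called closed if its spatial part is periodic. The following result contains \cite[Theorem~4.9]{BDF}.

\begin{theorem}
Let $L^*\in\mathcal{B}_E$ and $\Theta(-\frac12,L^*)=2\pi k/n$, with $k,n$ coprime positive integers. Then there are $\e^*,\delta^*>0$ such that, for $|\e|<\e^*$ and all coprime positive integers $p,q$ with $|p/q-k/n|<\delta^*$, the metric \eqref{eq-metric} has two distinct closed equatorial timelike geodesics with $p_\tau=E$. They have properties \textup{(i)--(iii)} of Theorem~\ref{th-main}.
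\end{theorem}

\begin{proof}
Restrict $r$ to a compact interval in $(2M,+\infty)$ which contains the two turning points in its interior, and take $\e$ small. Near the equator, $\theta\mapsto\pi-\theta$ is an isometry, so $\{\theta=\pi/2\}$ is totally geodesic. The metric does not depend on $\tau$, so $p_\tau$ is conserved. The equatorial geodesics with $p_\tau=E$ have Hamiltonian
\[
\frac12\begin{pmatrix}p_r&p_\phi\end{pmatrix}
\begin{pmatrix}\alpha^{-1}+\e l_{11}&\e l_{13}\\ \e l_{13}&r^2+\e l_{33}\end{pmatrix}^{-1}
\begin{pmatrix}p_r\\p_\phi\end{pmatrix}-\frac{E^2}{2\alpha}.
\]
It is smooth and equals $\cH_0$ at $\e=0$, so it has the form \eqref{eq-ham}. By Proposition~\ref{prop-mono}, Theorem~\ref{th-main} applies with $H^*=-1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.~B.~Angenent, The periodic orbits of an area preserving twist map, Comm. Math. Phys. 115 (1988) 353--374.

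\bibitem{Ar} V.~I.~Arnold, Mathematical methods of classical mechanics, 2nd ed., Springer, New York, 1989.

\bibitem{BeKa} D.~Bernstein, A.~Katok, Birkhoff periodic orbits for small perturbations of completely integrable Hamiltonian systems with convex Hamiltonians, Invent. Math. 88 (1987) 225--241.

\bibitem{BDF} A.~Boscaggin, W.~Dambrosio, G.~Feltrin, Bifurcation of closed orbits of Hamiltonian systems with application to geodesics of the Schwarzschild metric, arXiv:2310.02615. Statement numbers refer to the version of October 2023.

\bibitem{Da} C.~Darwin, The gravity field of a particle, Proc. Roy. Soc. London Ser. A 249 (1959) 180--194.

\bibitem{Go1} C.~Gol\'e, A new proof of the Aubry--Mather's theorem, Math. Z. 210 (1992) 441--448.

\bibitem{Go2} C.~Gol\'e, Ghost circles for twist maps, J. Differential Equations 97 (1992) 140--173.

\bibitem{Ka} A.~Katok, Some remarks on Birkhoff and Mather twist map theorems, Ergodic Theory Dynam. Systems 2 (1982) 185--194.

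\bibitem{KaHa} A.~Katok, B.~Hasselblatt, Introduction to the modern theory of dynamical systems, Cambridge University Press, Cambridge, 1995.

\bibitem{Ma} S.~Mar\`o, Some remarks on the periodic motions of a bouncing ball, arXiv:2207.14013.

\bibitem{MrRi} B.~Mramor, B.~Rink, Ghost circles in lattice Aubry--Mather theory, arXiv:1111.5963.

\bibitem{Xu} J.~Xue, KAM and geodesic dynamics of blackholes, arXiv:2012.03046.

\end{thebibliography}

\end{document}
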